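# Zeta functions on singular varieties via dilatations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $\mathbb Q$-Gorenstein variety in characteristic zero, and $D$ an effective $\mathbb Q$-Cartier divisor passing through all its singular points. Veys attached to these data a motivic zeta function, given by an explicit formula on a log resolution. That all resolutions give the same answer is known from the change of variables theorem of motivic integration, or from weak factorization.

This paper gives a short proof that uses neither. Each coefficient of the zeta function is a weighted class of smooth divisors on varieties of dimension $\dim X+1$. We compare two resolutions by stratifying these divisors and blowing up the strata. Two such steps lower the order of the Jacobian, and at order zero the divisors are isomorphic. The procedure is finite, so the Grothendieck ring need not be completed.

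## Introduction

**0.1.** We work over a field $k$ of characteristic zero. Let $\mathcal M$ be the Grothendieck ring of $k$-varieties, $L=[\mathbb A^1]$, and $\mathcal M_L=\mathcal M[L^{-1}]$. Building on Kontsevich's motivic integral [Kon], Denef and Loeser [DL2] defined the motivic zeta function of a function on a smooth variety. It refines their topological zeta function [DL1]. Batyrev [Ba] constructed related invariants of log terminal varieties, and Veys [V] extended the zeta functions to $\mathbb Q$-Gorenstein varieties with no bound on the discrepancies.

**0.2.** Let $X$ be a normal irreducible variety of dimension $d$, $W$ a subvariety, and $D$ an effective $\mathbb Q$-divisor. Assume that $rK_X$ and $rD$ are Cartier for some integer $r>0$, and put $\Sigma=X_{\rm sing}\cup\operatorname{supp}D$.

A *log resolution* is a proper birational morphism $h:Y\to X$, with $Y$ smooth, which is an isomorphism over $X\setminus\Sigma$ and for which $h^{-1}\Sigma$ is a strict normal crossings divisor. Let $E_i$, $i\in T$, be the components of this divisor, and write
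$$h^*D=\sum_{i\in T}N_iE_i,\qquad K_{Y|X}=\sum_{i\in T}(\nu_i-1)E_i,\qquad E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i .$$
The expression to be studied is
$$\mathcal Z_W(D,s)=L^{-d}\sum_{I\subset T}[E_I^\circ\cap h^{-1}W]\prod_{i\in I}\frac{(L-1)L^{-\nu_i-sN_i}}{1-L^{-\nu_i-sN_i}} .\tag{0.2.1}$$

Here $L^{-s/r}$ is a variable. Let $\mathcal R$ be the ring obtained from $\mathcal M_L[L^{1/r}][L^{-s/r}]$ by inverting all $1-L^{-a-bs}$ with $a,b\in\frac1r\mathbb Z$ and $b>0$. It is a subring of $\mathcal M_L[L^{1/r}][[L^{-s/r}]]$. Let $\mathcal R'$ be obtained by also inverting the $1-L^{-a}$ with $a\in\frac1r\mathbb Z$ and $a>0$.

**0.3. Theorem.** *(i) If $X_{\rm sing}\subset\operatorname{supp}D$, then $\mathcal Z_W(D,s)\in\mathcal R$ is independent of $h$. It equals the series defined by means of arcs in [V], recalled in 4.2 below.*

*(ii) If $X\setminus\operatorname{supp}D$ is only assumed to be log terminal, then $\mathcal Z_W(D,s)\in\mathcal R'$ is independent of $h$.*

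*(iii) In both cases the rational functions*
$$Z_W(D,s)=(uv)^{-d}\sum_{I\subset T}H(E_I^\circ\cap h^{-1}W)\prod_{i\in I}\frac{uv-1}{(uv)^{\nu_i+sN_i}-1},$$
$$z_W(D,s)=\sum_{I\subset T}\chi(E_I^\circ\cap h^{-1}W)\prod_{i\in I}\frac1{\nu_i+sN_i}$$
*are independent of $h$. Here $H$ is the Hodge polynomial and $\chi$ the Euler characteristic.*

Part (i) is the main theorem of Veys [V, 6.2 and 6.4], and (iii) is in [V, 3.3, 3.4, 3.14 and 3.15]. Part (ii), the motivic form of [V, 3.14], comes out of the same proof as (i).

**0.4.** Two routes to (i) are known.

(a) The proof in [V] rests on motivic change of variables, and so on the lemma of Denef and Loeser [DL3, Lemma 3.4]. This says that, where the Jacobian has order $e$, a birational morphism induces piecewise trivial $\mathbb A^e$-fibrations on jets of high order. Looijenga [Lo] gave a streamlined proof; see also [Bl]. One must lift approximate solutions to arcs, identify the fibres on jet schemes, and pass from fibres to classes. The integration theories of [CL] and [HK] obtain change of variables from the model theory of valued fields instead.

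(b) As noted in [V, 0.7], one can use the weak factorization theorem [AKMW, Wł]. This leaves only a computation for one blowing-up, but the theorem invoked is deep.

**0.5.** Our proof replaces both the jet lemma and weak factorization by one elementary statement, Proposition 2.3. Its proof consists of the chain rule and the fact that a singular square matrix has a nonzero kernel.

The independence of $h$ is thus proved without jet schemes, a measure, Hensel's lemma or a completed Grothendieck ring. Negative and fractional $\nu_i$ need no separate treatment, because the $\nu_i$ enter only through a substitution in a polynomial identity. Resolution of singularities serves, as in [V], to dominate two log resolutions by a third. Arcs appear only afterwards, to match the definition in [V].

**0.6.** Several ingredients are borrowed. Dilatations, and the idea of using them to lower an integer invariant, come from Néron's smoothening process [BLR, Chapter 3]. Compare also Zariski's extraction of a divisor by blowing up its centres [KM, Lemma 2.45].

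The volume in 1.2 is the expression of Loeser and Sebag [LS] for a motivic integral on a weak Néron model. Theorem 2.4 is an algebraic version of their result that this expression does not depend on the model, which they prove by change of variables on Greenberg schemes. Motivic zeta functions are computed from such models in [NS] and [BN].

The closest earlier argument we know is that of Halle and Nicaise [HN]. To extend the Loeser–Sebag formula to algebraic spaces, they dilate the pieces of a partition and make the computation of Lemma 1.5. Our contribution is the termination argument of §2, which shows that this computation alone implies the independence. We are not aware of an earlier occurrence of it.

**0.7.** In §1 we define models, their volumes and their subdivisions. In §2 we prove that subdivisions preserve volume. This gives in §3 an identity for normal crossings divisors on smooth varieties, from which Theorem 0.3 is deduced in §4 and §5.

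## 1. Models and dilatations

**1.1.** Varieties are reduced, separated and of finite type, and may be disconnected. Points are scheme-theoretic points, and *coordinates* are étale coordinates on a Zariski open set. A *stratification* is a finite partition into smooth irreducible locally closed subvarieties. In characteristic zero every variety has one.

We use Zariski's main theorem in the following form: an étale birational morphism of smooth irreducible varieties is an open immersion.

In §§1–3 we fix a smooth irreducible variety $Y$ of dimension $d$ and a subvariety $V\subset Y$. We put $B=Y\times\mathbb A^1$ and let $t$ be the coordinate on $\mathbb A^1$.

**1.2.** A *model* is a smooth variety $P$ with a morphism to $B$ such that

(i) the subscheme $P_0=\{t=0\}$ is a smooth divisor, possibly empty;

(ii) $P\setminus P_0\to B$ is an open immersion on each connected component.

Morphisms of models are morphisms over $B$. Such a morphism $g:Q\to P$ maps each component of $Q$ birationally to a component of $P$, and is étale outside $Q_0$. Near a point of $Q_0$ its Jacobian determinant is therefore a unit times $t^{e_g}$, where $e_g:Q_0\to\mathbb N$ is locally constant. By the chain rule these *Jacobian orders* add under composition.

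We write $e_P$ for the Jacobian order of $P\to B$, and define
$$\operatorname{vol}(P)=\sum_C\,[C_V]\,L^{-e_P(C)}\in\mathcal M_L .$$
Here $C$ runs over the connected components of $P_0$, and the subscript $V$ denotes the part lying over $V$.

**1.3.** A *test ring* is a discrete valuation ring $R$, with fraction field $k(B)$ and uniformizer $t$, that dominates a local ring of $B$. Let $P(R)$ be the set of $B$-morphisms $\operatorname{Spec}R\to P$. The *centre* of such a morphism is the image of the closed point. It lies in $P_0$.

Every $x\in P_0$ is the centre of an element of $P(R)$ for some test ring $R$. Indeed, the order of vanishing at $x$ is a discrete valuation of $k(B)$, since $\mathcal O_{P,x}$ is regular. Its ring dominates $\mathcal O_{P,x}$, and $t$ has order $1$ since $P_0$ is smooth.

We call a morphism of models $Q\to P$ a *subdivision* if $Q(R)\to P(R)$ is bijective for every test ring $R$.

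**1.4.** Let $P$ be a model, and $S\subset P_0$ a smooth irreducible locally closed subvariety of dimension $d-c$. Remove $\overline S\setminus S$ from $P$ and blow up $S$. The *dilatation* $P_S$ is the open part of this blowing-up on which $t$ generates the pull-back of the ideal of $S$.

Near a point of $S$, choose coordinates $t,x_1,\dots,x_d$ with $S=\{t=x_1=\dots=x_c=0\}$. Then $P_S$ is given by
$$x_i=tu_i\qquad(1\le i\le c),$$
and has coordinates $t,u_1,\dots,u_c,x_{c+1},\dots,x_d$. So $P_S$ is a model, and it has the following properties.

(a) The map $(P_S)_0\to S$ is a Zariski locally trivial $\mathbb A^c$-bundle, and $P_S\to P$ has Jacobian order $c$.

(b) Let $Z$ be a model or the spectrum of a test ring. A $B$-morphism $Z\to P$ lifts to $P_S$ if and only if it sends $\{t=0\}$ into $S$, and the lift is unique.

For (b), note that $\{t=0\}$ is reduced in $Z$ and that $t$ is not a zero divisor. A function vanishing on $\{t=0\}$ is therefore uniquely divisible by $t$.

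**1.5. Lemma.** *Let $P'=\coprod_SP_S$, where $S$ runs over a stratification of $P_0$. Then $P'\to P$ is a subdivision, and $\operatorname{vol}(P')=\operatorname{vol}(P)$.*

*Proof.* The centre of an element of $P(R)$ lies in exactly one stratum, so the first claim follows from 1.4(b). By 1.4(a),
$$\operatorname{vol}(P_S)=[S_V]L^c\cdot L^{-e_P(S)-c}=[S_V]L^{-e_P(S)} .$$
Now sum over $S$. ∎

## 2. Subdivisions preserve volume

**2.1.** Let $g:Q\to P$ be a subdivision. We will apply Lemma 1.5 to source and target together until the Jacobian order vanishes.

Call a connected component $C$ of $Q_0$ *fibred* if all scheme-theoretic fibres of $C\to P_0$ are smooth and without isolated points.

**2.2. Lemma.** *There are stratifications of $Q_0$ and $P_0$ such that*

*(i) $g$ restricts on each stratum $A$ of $Q_0$ to a smooth morphism $A\to S$, for some stratum $S$ of $P_0$;*

*(ii) $\dim A>\dim S$ whenever $A$ lies in a fibred component.*

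*Proof.* Suppose the strata have been chosen over the complement of a nonempty closed subvariety $F\subset P_0$; initially $F=P_0$. Let $\eta$ be a generic point of $F$. Stratify the reduced fibre $g^{-1}(\eta)$ as a variety over $k(\eta)$. Inside a fibred component, take as strata the connected components of the fibre, which are smooth and of positive dimension.

Over a small enough smooth irreducible open neighbourhood $S$ of $\eta$ in $F$, these strata spread out to a stratification of $g^{-1}(S)$ whose members are smooth over $S$. Replace $F$ by $F\setminus S$ and conclude by Noetherian induction. ∎

Choose such stratifications, and put $Q'=\coprod Q_A$ and $P'=\coprod P_S$. By 1.4(b) each composite $Q_A\to Q\to P$ lifts to the corresponding $P_S$. We obtain a commutative square
$$\begin{array}{ccc}Q'&\xrightarrow{\ g'\ }&P'\\ \downarrow&&\downarrow\\ Q&\xrightarrow{\ g\ }&P\end{array}$$
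in which $g'$ is a subdivision because the other three arrows are. We call the passage from $g$ to $g'$ a *step*. By Lemma 1.5, a step changes neither the volume of the source nor that of the target.

**2.3. Proposition.** *Let $A\to S$ be as in 2.2, and let $e$ be the value of $e_g$ on $A$.*

*(i) On the component $(Q_A)_0$ of $Q'_0$ we have $e_{g'}=e-(\dim A-\dim S)$.*

*(ii) If $e>0$ and $\dim A=\dim S$, then this component is fibred for $g'$.*

*Proof.* (i) Going around the square in both ways and using 1.4(a) gives
$$e_{g'}+(d-\dim S)=(d-\dim A)+e .$$

(ii) Now $A\to S$ is étale. Put $c=d-\dim S$, and choose coordinates $t,y_1,\dots,y_d$ for $A\subset Q$ and $t,x_1,\dots,x_d$ for $S\subset P$ as in 1.4. Since $g(A)\subset S$, we can write locally
$$g^*x_i=b_it+\sum_{j=1}^cM_{ij}y_j\qquad(1\le i\le c)$$
with regular functions $b_i$ and $M_{ij}$. Along $A$ the Jacobian matrix of $g$ is then
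$$\begin{pmatrix}1&0&0\\ b&M&0\\ *&*&M'\end{pmatrix},$$
where $M'$ is the Jacobian matrix of $A\to S$ and hence is invertible. As $e>0$, it follows that $\det M=0$ at every point of $A$.

Substitute $x_i=tu_i$ and $y_j=tw_j$ for $i,j\le c$, and divide by $t$. This shows that $g':(Q_A)_0\to(P_S)_0$ is locally the map
$$A\times\mathbb A^c\to S\times\mathbb A^c,\qquad(p,w)\mapsto\bigl(g(p),\,b(p)+M(p)w\bigr).$$
The geometric fibres of $A\to S$ are finite and reduced. So each geometric fibre of this map is a finite disjoint union of translates of the linear spaces $\ker M(p)$. These are smooth and of positive dimension. ∎

**2.4. Theorem.** *If $g:Q\to P$ is a subdivision, then $\operatorname{vol}(Q)=\operatorname{vol}(P)$.*

*Proof.* By 2.3(i) a step never raises the Jacobian order. Where it fails to lower a positive order, the new component is fibred by 2.3(ii). The next step then lowers the order everywhere above that component, by 2.2(ii) and 2.3(i). So two steps lower $\max e_g$ whenever it is positive. Since steps preserve both volumes, we may assume that $e_g=0$.

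Then $g$ is étale, hence an open immersion on each component of $Q$. Let $x\in P_0$, and choose by 1.3 an element of some $P(R)$ with centre $x$. Its lifts to $Q$ correspond bijectively to the points of $g^{-1}(x)$. As $g$ is a subdivision, there is exactly one such point.

Thus $Q_0\to P_0$ is a bijective local isomorphism, that is, an isomorphism. It commutes with the maps to $Y$, and $e_Q=e_P\circ g$. The volumes are therefore equal. ∎

**2.5.** *Remark.* Condition 2.2(ii) cannot be dropped. Let $d=1$, and let $g$ be given on one component by $x=ty$. If we took $A=\{t=y=0\}$ as a stratum over $S=\{t=x=0\}$, then $g'$ would be given on $Q_A$ by $u=tw$, which is the same map again. Taking for $A$ the whole line $\{t=0\}$ gives $u=y$.

## 3. Smooth varieties

**3.1.** Let $E=\bigcup_{i\in T}E_i$ be a strict normal crossings divisor on $Y$. For $m\in\mathbb N^T$ put $|m|=\sum m_i$ and $I(m)=\{i\mid m_i>0\}$.

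Over an open set $U\subset Y$ on which each $E_i$ has an equation $x_i$, define
$$Y(m)=\{x_i=t^{m_i}u_i\ \text{ for all }i\in T\}\subset U\times\mathbb A^1\times(\mathbb A^1\setminus\{0\})^T .$$
Changing the equations multiplies the $u_i$ by units, so these pieces glue to a scheme $Y(m)$, affine over $B$.

**3.2. Lemma.** *Put $I=I(m)$.*

*(i) $Y(m)$ is a model with Jacobian order $|m|$, and $Y(m)_0$ is a Zariski locally trivial $(\mathbb A^1\setminus\{0\})^I$-bundle over $E_I^\circ$.*

*(ii) For a test ring $R$, the set $Y(m)(R)$ has one element if $\operatorname{ord}_Rx_i=m_i$ for all $i$, and is empty otherwise.*

*Proof.* Where $t\ne0$, the scheme $Y(m)$ is $(Y\setminus E)\times(\mathbb A^1\setminus\{0\})$. Where $t=0$, the equations force $x_i=0$ exactly for $i\in I$, so $Y(m)_0$ lies over $E_I^\circ$.

Near a point of $E_I^\circ$, complete $(x_i)_{i\in I}$ to coordinates on $Y$. Replacing these $x_i$ by the $u_i$ and adding $t$ gives coordinates on $Y(m)$. In them the Jacobian determinant over $B$ is $t^{|m|}$, and on $\{t=0\}$ the $u_i$, $i\in I$, take arbitrary nonzero values. This proves (i).

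For (ii), a lift of $\operatorname{Spec}R\to B$ must send $u_i$ to $x_i/t^{m_i}$. It exists exactly when all these elements are units of $R$. ∎

**3.3.** Let $f:Y'\to Y$ be a proper birational morphism, with $Y'$ smooth and irreducible. Assume that $f$ is an isomorphism over $Y\setminus E$ and that $f^{-1}E=\bigcup_{j\in T'}E'_j$ is a strict normal crossings divisor. Write
$$f^*E_i=\sum_jN_{ij}E'_j,\qquad K_{Y'|Y}=\sum_j(\alpha_j-1)E'_j .$$
Take variables $z_i$, $i\in T$, and put
$$q_i=L^{-1}z_i,\qquad q'_j=L^{-\alpha_j}\prod_iz_i^{N_{ij}} .$$
For each $j$ some $N_{ij}$ is positive, so $q'_j$ has positive degree.

**3.4. Theorem.** *In $\mathcal M_L[[z_i\mid i\in T]]$ we have*
$$\sum_{I\subset T}[E_I^\circ\cap V]\prod_{i\in I}\frac{(L-1)q_i}{1-q_i}=\sum_{J\subset T'}[E_J'^{\,\circ}\cap f^{-1}V]\prod_{j\in J}\frac{(L-1)q'_j}{1-q'_j}.$$

*Proof.* Fix $m\in\mathbb N^T$. By 3.2(i) the coefficient of $z^m$ on the left is
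$$[E^\circ_{I(m)}\cap V]\,(L-1)^{|I(m)|}L^{-|m|}=\operatorname{vol}(Y(m)).$$

For $n\in\mathbb N^{T'}$ define $\bar n\in\mathbb N^T$ by $\bar n_i=\sum_jN_{ij}n_j$. Only finitely many $n$ satisfy $\bar n=m$. Apply 3.1 to $Y'$, and regard $Y'(n)$ as a model over $B$ by means of $f$. On $Y'(n)$ a local equation of $E'_j$ is a unit times $t^{n_j}$. Hence the Jacobian order of $Y'(n)$ over $B$ is
$$|n|+\sum_j(\alpha_j-1)n_j=\sum_j\alpha_jn_j .$$
Putting $Q=\coprod_{\bar n=m}Y'(n)$, we see that the coefficient of $z^m$ on the right is
$$\sum_{\bar n=m}[E'^{\,\circ}_{I(n)}\cap f^{-1}V]\,(L-1)^{|I(n)|}L^{-\sum_j\alpha_jn_j}=\operatorname{vol}(Q).$$

On $Q$ each $f^*x_i$ is a unit times $t^{m_i}$, so $f$ induces a morphism $Q\to Y(m)$. By Theorem 2.4 it suffices to check that this is a subdivision.

Let $R$ be a test ring. By the valuative criterion of properness, $\operatorname{Spec}R\to B$ has a unique lift to $Y'\times\mathbb A^1$. Let $n_j$ be the order in $R$ of a local equation of $E'_j$, so that $\operatorname{ord}_Rx_i=\bar n_i$. By 3.2(ii), the sets $Q(R)$ and $Y(m)(R)$ both have one element if $\bar n=m$, and both are empty otherwise. ∎

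**3.5.** *Example.* Let $V=Y=\mathbb A^2$ and $E=\{x=0\}$, and let $f$ blow up the origin. The model $Y(1)$ has coordinates $t,u,y$, with $u=x/t$ invertible. The two components of $Q$ are its dilatations along $\{t=0,\ y\ne0\}$ and $\{t=y=0\}$. They come from the strict transform of $E$ and from the exceptional curve, respectively. The equality of volumes reads
$$L(L-1)L^{-1}=(L-1)^2L^{-1}+L(L-1)L^{-2}.$$

## 4. Singular varieties; the motivic zeta function

**4.1.** *Proof of the independence in Theorem 0.3(i) and (ii).* We return to the notation of 0.2. We have $N_i\ge0$, with strict inequality exactly when $h(E_i)\subset\operatorname{supp}D$. So in case (i) all $N_i$ are positive, and in case (ii) $N_i=0$ implies $\nu_i>0$. For every log resolution, the denominators in (0.2.1) are therefore units of $\mathcal R$ in case (i) and of $\mathcal R'$ in case (ii).

We use Hironaka's theorem [Hi] in the following form. If $U$ is a smooth dense open subset of an irreducible variety $G$, there is a proper birational morphism $Y'\to G$, with $Y'$ smooth, which is an isomorphism over $U$ and for which $Y'\setminus U$ is a strict normal crossings divisor.

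Given two log resolutions, apply this to the closure of $U=X\setminus\Sigma$ in their fibre product over $X$. The result is a log resolution dominating both. So it suffices to compare $h:Y\to X$ with $h'=h\circ f$, where $f:Y'\to Y$ is as in 3.3.

From $h'^*D=f^*h^*D$ and $K_{Y'|X}=K_{Y'|Y}+f^*K_{Y|X}$ we get the numerical data of $h'$:
$$N'_j=\sum_iN_{ij}N_i,\qquad\nu'_j=\alpha_j+\sum_iN_{ij}(\nu_i-1).$$

Take $V=h^{-1}W$ in Theorem 3.4 and multiply by $\prod_i(1-q_i)\prod_j(1-q'_j)$. This gives an identity of polynomials in the $z_i$, in which we may substitute
$$z_i=L^{1-\nu_i-sN_i}.$$
Then $q_i$ becomes $L^{-\nu_i-sN_i}$ and $q'_j$ becomes $L^{-\nu'_j-sN'_j}$. The factor by which we multiplied becomes a unit. Dividing by it and by $L^d$ shows that (0.2.1) has the same value for $h$ and $h'$. ∎

**4.2.** It remains to match the definition in [V, 6.4]. Assume that $X_{\rm sing}\subset\operatorname{supp}D$. Fix a log resolution $h$ and an integer $a\ge0$ such that $\Delta=K_{Y|X}+ar\,h^*D$ is effective.

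Let $A_{n,\ell}$ be the set of arcs on $Y$ with origin in $h^{-1}W$, of order $n$ along $h^*(rD)$ and of order $\ell$ along $\Delta$. Veys' series is
$$\sum_{n\in\mathbb N}\ \sum_{\ell\in\frac1r\mathbb N}\mu(A_{n,\ell})\,L^{-\ell}\,L^{-n(s/r-a)}.\tag{4.2.1}$$
Here, by definition, the set of arcs whose $p$-jet lies in a given constructible set $C$ has measure $\mu=[C]L^{-(p+1)d}$.

**4.3. Proposition.** *The series (4.2.1) is the expansion of (0.2.1). In particular it depends on neither $a$ nor $h$.*

*Proof.* This is the usual count for normal crossings. The set $A_{n,\ell}$ is a finite disjoint union of sets $A(m)$, $m\in\mathbb N^T$, where $A(m)$ consists of the arcs with origin in $h^{-1}W$ and order $m_i$ along each $E_i$. The union is finite because $n=r\sum m_iN_i$ and all $N_i$ are positive.

Put $I=I(m)$ and take $p\ge|m|$. In coordinates, a $p$-jet with given origin is a free choice of $p$ coefficients for each of the $d$ coordinates. For $i\in I$, order $m_i$ along $E_i$ means that the first $m_i-1$ of these coefficients of $x_i$ vanish and the next does not. So the $p$-jets of $A(m)$ form a locally trivial bundle over $E_I^\circ\cap h^{-1}W$ with fibre $(\mathbb A^1\setminus\{0\})^I\times\mathbb A^{pd-|m|}$, and
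$$\mu(A(m))=[E_I^\circ\cap h^{-1}W]\,(L-1)^{|I|}L^{-d-|m|}.$$

On $A(m)$ we have $\ell=\sum m_i(\nu_i-1)+an$. Its contribution to (4.2.1) is therefore
$$L^{-d}[E_I^\circ\cap h^{-1}W]\,(L-1)^{|I|}L^{-\sum_im_i(\nu_i+sN_i)}.$$
Summing over $m$ gives (0.2.1). ∎

## 5. Singular varieties; specializations and 'Kontsevich invariants'

**5.1.** *Proof of Theorem 0.3(iii).* The Hodge polynomial is a ring morphism $H:\mathcal M\to\mathbb Z[u,v]$ with $H(L)=uv$, whose value at $u=v=1$ is $\chi$. Send $L^{1/r}$ to $(uv)^{1/r}$ and $L^{-s/r}$ to a variable $(uv)^{-s/r}$. No element inverted in 0.2 is sent to zero, so $H$ extends to a morphism
$$\mathcal R'\to\mathbb Q(u^{1/r},v^{1/r})\bigl((uv)^{-s/r}\bigr).$$
It takes $\mathcal Z_W(D,s)$ to $Z_W(D,s)$, which is therefore independent of $h$.

For a large integer $n$ all $\nu_i+nN_i$ are positive, and $Z_W(D,n)$ tends to $z_W(D,n)$ as $u=v$ tends to $1$ through positive real values. So the rational functions $z_W(D,s)$ given by two resolutions agree at all large integers. Hence they are equal. ∎

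**5.2.** In [V, 3.3 and 3.14] the function $Z_W(D,s)$ is also characterized by its values at large integers. Let $h_1:Y_1\to X$ be a resolution of $X$ in case (i), or a log resolution in case (ii), and put $G_n=nh_1^*D+K_{Y_1|X}$. Choose $\pi:Y\to Y_1$ such that $h=h_1\circ\pi$ is a log resolution. Then
$$\pi^*G_n+K_{Y|Y_1}=\sum_i(\nu_i+nN_i-1)E_i .$$
So for $n\gg0$ the resolution formula [V, 1.12] for Kontsevich's invariant $E_{h_1^{-1}W}(Y_1,G_n)$ is, term by term, $Z_W(D,n)$. These infinitely many values determine a rational function of $(uv)^{-s/r}$, which gives that characterization.

**5.3.** The 'Kontsevich invariants' of $D$ and of the pair $(X,D)$ are defined in [V, 3.6–3.12 and 6.6] as the values, possibly infinite, of the three zeta functions at $s=1$ and $s=-1$, respectively. By Theorem 0.3 they do not depend on a resolution. If all $\nu_i+N_i$ are nonzero on some log resolution, the invariants of $D$ are obtained by substituting $s=1$ in the formulas of 0.2 and 0.3. The same holds for the pair, with $\nu_i-N_i$ and $s=-1$.

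## References

[AKMW] D. Abramovich, K. Karu, K. Matsuki and J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. **15** (2002), 531–572.

[Ba] V. Batyrev, *Stringy Hodge numbers of varieties with Gorenstein canonical singularities*, in: Integrable Systems and Algebraic Geometry (Kobe/Kyoto 1997), World Scientific, 1–32.

[Bl] M. Blickle, *A short course on geometric motivic integration*, arXiv:math/0507404.

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

[BN] E. Bultot and J. Nicaise, *Computing motivic zeta functions on log smooth models*, Math. Z. **295** (2020), 427–462.

[CL] R. Cluckers and F. Loeser, *Constructible motivic functions and motivic integration*, Invent. Math. **173** (2008), 23–121.

[DL1] J. Denef and F. Loeser, *Caractéristiques d'Euler–Poincaré, fonctions zêta locales et modifications analytiques*, J. Amer. Math. Soc. **5** (1992), 705–720.

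[DL2] J. Denef and F. Loeser, *Motivic Igusa zeta functions*, J. Algebraic Geom. **7** (1998), 505–537.

[DL3] J. Denef and F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. **135** (1999), 201–232.

[Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. **79** (1964), 109–326.

[HK] E. Hrushovski and D. Kazhdan, *Integration in valued fields*, in: Algebraic Geometry and Number Theory, Progr. Math. 253, Birkhäuser, 2006, 261–405.

[HN] L. H. Halle and J. Nicaise, *Motivic zeta functions of degenerating Calabi–Yau varieties*, Math. Ann. **370** (2018), 1277–1320; arXiv:1701.09155.

[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

[Kon] M. Kontsevich, lecture at Orsay, December 7, 1995.

[Lo] E. Looijenga, *Motivic measures*, Astérisque **276** (2002), 267–297.

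[LS] F. Loeser and J. Sebag, *Motivic integration on smooth rigid varieties and invariants of degenerations*, Duke Math. J. **119** (2003), 315–344.

[NS] J. Nicaise and J. Sebag, *Motivic Serre invariants, ramification, and the analytic Milnor fiber*, Invent. Math. **168** (2007), 133–173.

[V] W. Veys, *Zeta functions and 'Kontsevich invariants' on singular varieties*, Canad. J. Math. **53** (2001), 834–865.

[Wł] J. Włodarczyk, *Toroidal varieties and the weak factorization theorem*, Invent. Math. **154** (2003), 223–331.
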